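\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\loc}{loc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\cB}{\overline{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Quasiconformal mappings on singular sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on relatively compact domains in arbitrary real-analytic sub-Riemannian manifolds, the metric, analytic and capacitary definitions of quasiconformality are all equivalent to local quasisymmetry. The rank may vary, the Hausdorff measure may be locally infinite, and the map need only be tested away from the singular sets. The last assertion fails for smooth structures in every dimension $n\geq 3$. In dimension two it holds for all smooth structures, and every sub-Riemannian surface has a locally quasisymmetric uniformization that preserves the moduli of rings.
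\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth manifold of dimension $n\geq 2$, and let $X_1,\dots,X_m$ be smooth vector fields whose iterated commutators span every tangent space. The fields need not be linearly independent. They determine the Carnot--Carath\'eodory metric
\[
d(x,y)=\inf\Big\{\int_0^1|c(t)|\,dt:\ \gamma'=\sum_j c_jX_j(\gamma),\ \gamma(0)=x,\ \gamma(1)=y\Big\},
\]
and we call $(M,d)$ a \emph{sub-Riemannian manifold}. The \emph{homogeneous dimension} $Q(x)$ at $x$ is the least total length of $n$ commutators that form a basis of $T_xM$, each $X_j$ having length one. We call $Q=\min_M Q(x)$ the \emph{generic dimension} of $M$, and the closed set $\Sigma=\Sigma_M=\{x:Q(x)>Q\}$ its \emph{singular set}. The manifold is \emph{equiregular} if $\Sigma$ is empty. The basic examples with nonempty singular set are the Grushin planes, given by $\partial_x$ and $x^\alpha\partial_y$ with $\alpha\in\mathbb{N}$, and the Martinet space, given by $\partial_x$ and $\partial_y+x^2\partial_z$.

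In the equiregular case the usual definitions of quasiconformality agree. This comes from the work of Kor\'anyi and Reimann \cite{KR}, Margulis and Mostow \cite{MM}, Heinonen and Koskela \cite{HK}, Tyson \cite{Tys}, and Heinonen, Koskela, Shanmugalingam and Tyson \cite{HKST}. That theory rests on Ahlfors regularity, which can fail badly on $\Sigma$: the Hausdorff measure $\Hm^Q$ of every ball centered there may be infinite. Guo \cite[Section 6]{Guo} asked whether the definitions remain equivalent without Ahlfors regularity, with non-equiregular manifolds as the motivating case. Lahti and Zhou \cite{LZ} obtained Sobolev regularity and one modulus inequality under pointwise versions of Ahlfors regularity.

For the Grushin planes, the equivalence was proved by Gartland, Jung and Romney \cite{GJR}, following work of Ackermann \cite{Ack}. They also showed that it suffices to check quasiconformality off the singular line and its preimage. Their proof transfers the problem to the Euclidean plane by an explicit quasisymmetry due to Meyerson \cite{Mey}. Such parametrizations exist for some other Grushin spaces \cite{Rom,Wu}, but there is none even for the product of the Grushin plane with a line (Proposition \ref{prop:product}). In this paper we prove the equivalence without a model space, in every dimension and for every real-analytic structure.

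We need some terminology. A closed set is \emph{thin} if it has $\sigma$-finite $(n-1)$-dimensional Hausdorff measure with respect to a Riemannian metric. We call $M$ \emph{tame} if $\Sigma_M$ is thin. \emph{Every real-analytic sub-Riemannian manifold is tame}, since $\Sigma_M$ lies in the zero set of a nonzero analytic section of $\bigwedge^nTM$. So is every smooth sub-Riemannian surface (Lemma \ref{lemm:chart}). We call $M$ \emph{homogeneous} if $M=\R^n$ and $X_j(u\circ\delta_t)=t(X_ju)\circ\delta_t$ for all $j$, for some dilations $\delta_t(x)=(t^{w_1}x_1,\dots,t^{w_n}x_n)$ with $w_i\in\mathbb{N}$. The examples above are homogeneous. A domain $\Omega\subset M$ is \emph{controlled} if it is relatively compact or if $M$ is homogeneous. Finally, the \emph{regular set} of a homeomorphism $f$ from $\Omega\subset M$ onto $\Omega'\subset N$ is $\Omega\setminus(\Sigma_M\cup f^{-1}(\Sigma_N))$.

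\begin{thm}\label{thm:main}
Let $M$ and $N$ be real-analytic, or more generally tame, sub-Riemannian manifolds of generic dimension $Q$. For a homeomorphism $f:\Omega\to\Omega'$ between controlled domains $\Omega\subset M$ and $\Omega'\subset N$, the following are quantitatively equivalent.
\begin{itemize}
\item[(a)] There is an $\eta$ such that $f$ is locally $\eta$-quasisymmetric.
\item[(b)] $f$ is metrically quasiconformal on $\Omega$.
\item[(c)] $f$ is metrically quasiconformal on its regular set.
\item[(d)] $f$ is geometrically quasiconformal: there is $K\geq1$ such that
\[
K^{-1}\capa(E,F;\Omega)\leq\capa(fE,fF;\Omega')\leq K\capa(E,F;\Omega)
\]
for all disjoint continua $E,F\subset\Omega$.
\item[(e)] There is $K\geq1$ such that each point of the regular set has a neighborhood in which every curve family $\Gamma$ satisfies $K^{-1}\Mod\Gamma\leq\Mod f\Gamma\leq K\Mod\Gamma$.
\item[(f)] $f$ is analytically quasiconformal on its regular set.
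\end{itemize}
If $\Omega=M$ and $\Omega'=N$ are homogeneous, these conditions are also quantitatively equivalent to the global quasisymmetry of $f$.
\end{thm}

Modulus and capacity are taken with exponent $Q$ and measure $\Hm^Q$; see Section \ref{sec:definitions}. The equality of the generic dimensions is no restriction, since (c) forces it by \cite{MM}. Tameness cannot be omitted. For each $n\geq3$ there is a smooth structure whose singular set has Euclidean Hausdorff dimension $n-1$, and for which (c) does not imply (b); see Theorem \ref{thm:counterexample}.

Condition (d) is stated with the conformal capacity, as in \cite{Geh,KR}, whereas \cite{GJR} uses the modulus of the family $\Gamma(E,F;\Omega)$ of curves joining $E$ to $F$ in $\Omega$. Because $\Hm^Q$ need not be locally finite, the standard identification of these two quantities is not available. We leave open whether they agree when $n\geq3$. For surfaces we prove that they do, as part of a uniformization theorem.

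\begin{thm}\label{thm:surfaces}
Let $M$ be a smooth sub-Riemannian surface. There are a Riemannian surface $S$ and a locally quasisymmetric homeomorphism $\varphi:M\to S$, conformal off $\Sigma$, such that
\[
\Mod\Gamma(E,F;\Omega)=\capa(E,F;\Omega)=\Mod\Gamma(\varphi E,\varphi F;\varphi\Omega)
\]
for all domains $\Omega\subset M$ and all disjoint continua $E,F\subset\Omega$.
\end{thm}

Thus the theorem of \cite{GJR} holds, with its original geometric definition, on all sub-Riemannian surfaces. The uniformization theorems of Rajala \cite{Raj} and Ikonen \cite{Iko} do not apply here, since they assume that area is locally finite.

In Theorem \ref{thm:main}, the implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) follow from the definitions, and (c), (e) and (f) are equivalent by \cite{HKST}. The main step, (c) $\Rightarrow$ (a), occupies Section \ref{sec:qs}. The argument of Heinonen and Koskela needs an exponent $p$ such that volume grows at least like $r^p$ in the source and at most like $r^p$ in the target. Near $\Sigma$ no single exponent does both. We therefore argue by induction on $p$, alternating between $f$ and $f^{-1}$. Each step gives quasisymmetry up to the scale at which the growth exponent exceeds $p$, and balls of that size are the building blocks of the next step. In Section \ref{sec:gqc} we prove (a) $\Rightarrow$ (d) $\Rightarrow$ (c). Section \ref{sec:surfaces} contains the proof of Theorem \ref{thm:surfaces}, and Section \ref{sec:examples} the two examples mentioned above.

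\section{Definitions of quasiconformality}\label{sec:definitions}

We denote all Carnot--Carath\'eodory metrics by $d$, and open balls, closed balls and spheres by $B(x,r)$, $\cB(x,r)$ and $S(x,r)$. For $B=B(x,r)$ we put $tB=B(x,tr)$. For a map $u$ between metric spaces, $\Lip u(x)=\limsup_{y\to x}d(u(x),u(y))/d(x,y)$.

The \emph{modulus} $\Mod\Gamma$ of a curve family is the infimum of $\int\rho^Q\,d\Hm^Q$ over all Borel functions $\rho\geq0$ with $\int_\gamma\rho\,ds\geq1$ for every locally rectifiable $\gamma\in\Gamma$. We normalize Hausdorff measure to agree with Riemannian volume.

\begin{defi}
Let $E,F\subset\Omega$ be disjoint compact sets. A \emph{test function} is a continuous function $u:\Omega\to\R$ that is locally Lipschitz on $\Omega\setminus\Sigma$, with $u\leq0$ on $E$ and $u\geq1$ on $F$. The \emph{capacity} is
\[
\capa(E,F;\Omega)=\inf_u\int_{\Omega\setminus\Sigma}(\Lip u)^Q\,d\Hm^Q\in[0,\infty].
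\]
\end{defi}

\begin{defi}
A homeomorphism $f$ is \emph{metrically quasiconformal} on a set if the function
\[
H_f(x)=\limsup_{r\to0}\frac{\sup\{d(f(x),f(y)):d(x,y)\leq r\}}{\inf\{d(f(x),f(y)):d(x,y)\geq r\}}
\]
is bounded there. It is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if $d(x,y)\leq t\,d(x,z)$ implies $d(f(x),f(y))\leq\eta(t)\,d(f(x),f(z))$. It is \emph{weakly quasisymmetric} if such an implication holds for $t=1$.
\end{defi}

The inverse of a quasisymmetric map is quasisymmetric. A weakly quasisymmetric embedding of a connected doubling space into a doubling space is quasisymmetric \cite[Theorem 10.19]{Hei}. Both statements are quantitative.

\begin{defi}
A homeomorphism $f$ is \emph{analytically quasiconformal} on an open set if it belongs to the Newtonian Sobolev class $N^{1,Q}_{\loc}$ there and $(\Lip f)^Q\leq KJ_f$ almost everywhere, for some $K$. Here $J_f$ is the volume derivative with respect to $\Hm^Q$.
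\end{defi}

We use two classical facts about a relatively compact domain $\Omega$. Fix a smooth positive density $\mu$ and put $V(x,r)=\mu(B(x,r))$. Fix $s$ such that the commutators of length at most $s$ span the tangent spaces near $\overline\Omega$. Let $a_k(x)$ be the sum of $|\mu(Y_1,\dots,Y_n)(x)|$ over all $n$-tuples of such commutators with total length $k$. Thus $Q(x)$ is the least $k$ with $a_k(x)>0$. There are $r_0>0$ and $C_0$ such that the following holds for $B=B(x,r)$ whenever $\dist(x,\Omega)\leq r_0$ and $r\leq r_0$. The closure of $B$ is compact, $S(x,r)\neq\emptyset$, and
\begin{gather}
C_0^{-1}V(x,r)\leq\sum_{k=n}^{ns}a_k(x)r^k\leq C_0V(x,r),\label{equ:nsw}\\
\int_B|u-u_B|\,d\mu\leq C_0\,r\int_{2B}\Lip u\,d\mu\label{equ:poincare}
\end{gather}
for all locally Lipschitz $u$ on $2B$, where $u_B$ is the mean of $u$ on $B$. The first estimate is due to Nagel, Stein and Wainger \cite{NSW} and the second to Jerison \cite{Jer}; see also \cite[Section 11]{HaK}. If $M$ is homogeneous and $\mu$ is Lebesgue measure, scaling shows that all this holds on $M$ with $r_0=\infty$.

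The numbers $n$, $s$ and $C_0$ for $\Omega$ and $\Omega'$ are the \emph{data}, and we use a common $r_0$ for both domains. In Sections \ref{sec:definitions}--\ref{sec:gqc}, the constants $c$ and $C$, and those implicit in $\approx$, depend only on the data and on the constants in the hypotheses. By \eqref{equ:nsw}, the measure $\mu$ is doubling at scales below $r_0$, and
\begin{equation}\label{equ:reverse}
V(x,tr)\leq Ct^2V(x,r)\qquad(0<t\leq1,\ r\leq r_0).
\end{equation}

If $x\in\Omega\setminus\Sigma$, then \eqref{equ:nsw} gives $V(z,r)\approx a_Q(x)r^Q$ for all $z$ near $x$ and all small $r$. Hence
\begin{equation}\label{equ:hausdorff}
d\Hm^Q\approx a_Q^{-1}\,d\mu\quad\text{on }\Omega\setminus\Sigma.
\end{equation}
Near each point of $\Omega\setminus\Sigma$, therefore, $\Hm^Q$ is Ahlfors $Q$-regular and supports a Poincar\'e inequality, with constants that depend only on the data. It follows that the components of $\Omega\setminus\Sigma$ have \emph{locally $Q$-bounded geometry} in the sense of \cite[Section 9]{HKST}, with uniform constants. This includes the local Loewner estimate
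\begin{equation}\label{equ:loewner}
\Mod\Gamma(E,F;B(x,Cr))\geq c
\end{equation}
for $x\in\Omega\setminus\Sigma$, small $r$, and disjoint continua $E,F\subset\cB(x,2r)$ of diameter at least $r$. By \cite[Theorem 9.8]{HKST}, for homeomorphisms between such spaces, metric quasiconformality, analytic quasiconformality and quasi-invariance of the modulus of all curve families are quantitatively equivalent. Applied to subdomains of the regular set of $f$, this shows that (c), (e) and (f) are equivalent.

\section{Quasisymmetry}\label{sec:qs}

In this section we prove (c) $\Rightarrow$ (a). Throughout, $f:\Omega\to\Omega'$ is a homeomorphism between controlled domains in smooth sub-Riemannian manifolds. By the \emph{global case} we mean that $\Omega=M$ and $\Omega'=N$ are homogeneous.

For an integer $p\geq1$, define
\[
\tau_p(x)=\sup\Big\{r>0:\sum_{k>p}a_k(x)r^k\leq\sum_{k\leq p}a_k(x)r^k\Big\},\qquad\sup\emptyset=0.
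\]
Then $\tau_p(x)>0$ if and only if $Q(x)\leq p$. In particular $\tau_1\equiv0$, while $\tau_p\equiv\infty$ for $p\geq ns$.

\begin{lemm}\label{lemm:tau}
There is $c_0\in(0,1/2)$ such that the following hold for $x\in\Omega$ and $0<r\leq R\leq r_0$, and likewise in $\Omega'$.
\begin{itemize}
\item[(1)] If $R\leq\tau_p(x)$, then $V(x,R)\leq C(R/r)^pV(x,r)$.
\item[(2)] If $r\geq\tau_p(x)$, then $V(x,r)\leq C(r/R)^{p+1}V(x,R)$.
\item[(3)] If $R\leq\tau_p(x)$, $z\in\Omega$ and $d(x,z)\leq c_0R$, then $\tau_p(z)\geq c_0R$.
\end{itemize}
\end{lemm}
\begin{proof}
The terms with $k\leq p$ make up at least half of the sum in \eqref{equ:nsw} at radii up to $\tau_p(x)$, and at most half at radii from $\tau_p(x)$ on. This gives (1) and (2). In (3) we may assume $p<ns$. If $\tau_p(z)<c_0R$, then (1), (2) and doubling give
\begin{align*}
V(z,c_0R)&\leq Cc_0^{p+1}V(z,R/2)\leq Cc_0^{p+1}V(x,R)\\
&\leq Cc_0V(x,c_0R)\leq Cc_0V(z,c_0R),
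\end{align*}
which is impossible for small $c_0$.
\end{proof}

For each compact set $A\subset\Omega$, fix $\delta(A)>0$ such that the following holds for $x\in A$ and $r<\delta(A)$, where $T=\diam f(B(x,20r))$:
\[
B(x,100r)\subset\Omega,\qquad B(f(x),100T)\subset\Omega',\qquad 100r\leq r_0,\qquad 100T\leq c_0r_0.
\]
In the global case we take $\delta(A)=\infty$. These conditions keep all the balls and geodesics used below inside the domains and within the range of \eqref{equ:nsw} and \eqref{equ:poincare}.

The next lemma provides the continua on which $f$ will be tested. The idea of deriving connectivity from a Poincar\'e inequality is well known; compare \cite{HK,Kor}.

\begin{lemm}\label{lemm:continua}
There is $c_1\in(0,1)$ with the following property. Let $x_0\in A$ and $0<d(x_0,x_1)\leq d(x_0,x_2)=r<\delta(A)$. Put
\[
y_0=f(x_0),\qquad L=d(y_0,f(x_1)),\qquad l=d(y_0,f(x_2)).
\]
Then there are continua $E,F\subset\cB(x_0,2r)$ such that $E$ meets $S(x_0,t)$ for $0\leq t\leq r$, $F$ meets $S(x_0,t)$ for $r\leq t\leq2r$, and
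\[
fE\subset\cB(y_0,l),\qquad fF\cap B(y_0,c_1L)=\emptyset.
\]
\end{lemm}
\begin{proof}
For $E$ we take an initial arc of the preimage of a geodesic from $y_0$ to $f(x_2)$.

Let $0<R=d(y_0,z)\leq T$ and $0<c_1\leq1/4$, and let $U$ be the component of $z$ in $N\setminus\cB(y_0,c_1R)$. Suppose that $U\subset B(y_0,2R)$. The function
\[
u=\one_U\cdot\min\{1,\ d(y_0,\cdot)/(c_1R)-1\}
\]
is Lipschitz. It equals $1$ on $B(z,R/2)$ and vanishes on a ball of radius $R$ centered on $S(y_0,3R)$. By \eqref{equ:poincare} on $B(y_0,4R)$ and \eqref{equ:reverse},
\[
V(y_0,R)\leq Cc_1^{-1}V(y_0,3c_1R)\leq Cc_1V(y_0,R).
\]
We fix $c_1$ so small that this is impossible. Then $z$ can be joined to $S(y_0,2R)$ by a curve in $\cB(y_0,2R)\setminus B(y_0,c_1R)$. Starting at $f(x_1)$ and iterating, we obtain a curve in $\Omega'\setminus B(y_0,c_1L)$ that leaves $\cB(y_0,T)$. An initial arc of its preimage serves as $F$.
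\end{proof}

Thinness enters through the following lemma.

\begin{lemm}\label{lemm:thin}
Let $Z$ be thin, $A\subset\Omega$ compact and $v:\Omega\to\R$ continuous. For all but countably many $t$, and for every $\epsilon>0$, the set $Z\cap A\cap v^{-1}(t)$ is covered by balls $B(z_j,s_j)$ centered in it, with $s_j<\epsilon$ and $\sum_jV(z_j,s_j)/s_j<\epsilon$.
\end{lemm}
\begin{proof}
These sets are disjoint, so all but countably many of them have zero Riemannian $(n-1)$-measure. It thus suffices to cover a subset of $A$ of Riemannian diameter at most $h$, for small $h$, by balls $B(z_j,h)$ centered in it with $\sum_j V(z_j,h)/h\leq C'h^{n-1}$. Here $C'$ may depend on $A$. Take a maximal $h$-separated subset $\{z_j\}$ with respect to $d$. The Riemannian distance is locally bounded by a multiple of $d$, so the disjoint balls $B(z_j,h/2)$ lie in a Riemannian ball of radius comparable to $h$. The estimate follows by doubling.
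\end{proof}

The main lemma is a discrete Loewner estimate in the spirit of \cite{HK}. It holds for any exponent $p$, provided that the covering balls are large enough for volume to grow at least like $r^p$ above their scale.

\begin{lemm}\label{lemm:loewner}
Let $2\leq p\leq ns$, $0<\sigma\leq1$, $B(x_0,100r)\subset\Omega$ and $100r\leq r_0$. Let $v:\Omega\to\R$ be continuous and let $\alpha<\beta$. Let $U_i\subset B(z_i,r_i)$ be countably many open sets, where $z_i\in\cB(x_0,12r)$ and $r_i\leq r$. Assume that:
\begin{itemize}
\item[(1)] $S(x_0,t)$ meets $\{v\leq\alpha\}$ for $0<t<r$, and meets $\{v\geq\beta\}$ for $r<t<2r$;
\item[(2)] the sets $U_i$ cover $\{x\in\cB(x_0,12r):\alpha<v(x)<\beta\}\setminus Z$, for some thin set $Z$;
\item[(3)] the balls $B(z_i,\sigma r_i)$ are disjoint;
\item[(4)] $\sigma V(z_i,r_i)\leq(r_i/R)^pV(z_i,R)$ for $r_i\leq R\leq15r$.
\end{itemize}
Then $(\beta-\alpha)^p\leq C\sum_i\omega_i^p$, where $\omega_i=\osc_{U_i}v$.
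\end{lemm}
\begin{proof}
For $z\in\cB(x_0,2r)$ and a ball $B=B(x,h)$ with $x\in\cB(x_0,12r)$ and $h\leq r$, put
\[
\kappa_z(B)=\frac{V(x,h)}{h}\cdot\frac{h+d(x,z)}{V(x,h+d(x,z))},\qquad k_z(w)=\frac{d(z,w)}{V(z,d(z,w))}.
\]
We have
\begin{equation}\label{equ:kernel}
\int_{\cB(x,2h)}k_z\,d\mu\leq Ch\,\kappa_z(B).
\end{equation}
Indeed, if $d(x,z)\geq4h$, this follows from doubling. Otherwise $\kappa_z(B)\approx1$, and summing over dyadic annuli shows that the integral of $k_z$ over $B(z,6h)$ is at most $Ch$.

Let $z,z'\in\cB(x_0,2r)$, and let $\chi$ be locally Lipschitz on $B(x_0,12r)$. Apply \eqref{equ:poincare} to the balls $B(z,5\cdot2^{-j}r)$ and $B(z',2^{-j}r)$, $j\geq0$, and sum using \eqref{equ:reverse}. This gives the usual potential estimate
\begin{equation}\label{equ:potential}
|\chi(z)-\chi(z')|\leq C\int_{B(x_0,12r)}(k_z+k_{z'})\Lip\chi\,d\mu.
\end{equation}

Now suppose that $v(z)\leq\alpha<t<\beta\leq v(z')$, and let $A_t=\cB(x_0,12r)\cap v^{-1}(t)$. We claim that every finite cover $\mathcal{B}$ of $A_t$ by balls as above satisfies
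\begin{equation}\label{equ:separation}
\sum_{B\in\mathcal{B}}\big(\kappa_z(B)+\kappa_{z'}(B)\big)\geq c.
\end{equation}
This is clear if $z\in2B$ for some $B\in\mathcal{B}$. Otherwise, for $B=B(x,h)\in\mathcal{B}$, let $\phi_B$ be a $(1/h)$-Lipschitz function with values in $[0,1]$ that equals $1$ on $B$ and $0$ off $2B$. Put $\chi=\max\{\one_{\{v>t\}},\max_B\phi_B\}$. Since $\chi=1$ near $A_t$, this function is locally Lipschitz on $B(x_0,12r)$, with $\Lip\chi\leq\sum_B\Lip\phi_B$. Also $\chi(z)=0$ and $\chi(z')=1$. Hence \eqref{equ:separation} follows from \eqref{equ:kernel} and \eqref{equ:potential}.

Write $\kappa_i(z)=\kappa_z(B(z_i,r_i))$. The compact set $A_t$ has positive distance from $z$ and $z'$. For all but countably many $t$, Lemma \ref{lemm:thin} therefore covers $A_t\cap Z$ by balls whose contribution to \eqref{equ:separation} is as small as we wish. For these $t$, assumption (2) and compactness give
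\[
\sum_{i:\,t\in v(U_i)}\big(\kappa_i(z)+\kappa_i(z')\big)\geq c.
\]
Since $v(U_i)$ lies in an interval of length $\omega_i$, integration in $t$ yields
\begin{equation}\label{equ:twopoint}
\beta-\alpha\leq C\sum_i\omega_i\big(\kappa_i(z)+\kappa_i(z')\big).
\end{equation}

It remains to choose $z$ and $z'$. Let $q=p/(p-1)$ and $R_i=r_i+d(z_i,z)\leq15r$. By (4),
\[
\kappa_i(z)^q=\frac{V(z_i,r_i)}{V(z_i,R_i)}\left(\frac{R_i^p\,V(z_i,r_i)}{r_i^p\,V(z_i,R_i)}\right)^{q-1}\leq C\,\frac{V(z_i,r_i)}{V(z_i,R_i)}.
\]
By (3) and doubling, the sum of the right side over those $i$ for which $R_i$ lies in a given interval $(R,2R]$ is at most $C$. Hence $\sum_i\kappa_i(z)^q(R_i/r)^{q/(2p)}\leq C$. If $z\in S(x_0,t)$, then $R_i\geq|d(z_i,x_0)-t|$, and H\"older's inequality gives
\[
\Big(\sum_i\omega_i\kappa_i(z)\Big)^p\leq C\sum_i\omega_i^p\left(\frac{r}{|d(z_i,x_0)-t|}\right)^{1/2}.
\]
The mean of the right side over $t\in(0,r)$, and also over $t\in(r,2r)$, is at most $C\sum_i\omega_i^p$. In each of these intervals we pick a value of $t$ that does no worse than the mean. We then choose $z$ and $z'$ on the corresponding spheres by (1), and apply \eqref{equ:twopoint}.
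\end{proof}

We use a form of the metric definition that is symmetric in $f$ and $f^{-1}$; compare the eccentric distortion of Ntalampekos \cite{Nta}. An open set $U\subset\Omega$ is \emph{$H$-round at $x$, with radii $r$ and $s$}, if
\[
B(x,r/H)\subset U\subset B(x,r),\qquad B(f(x),s/H)\subset fU\subset B(f(x),s).
\]
The point $x$ is \emph{$H$-round} if there are such sets with both radii arbitrarily small. Taking $U$ to be a ball, we see that $x$ is $H$-round whenever $H_f(x)<H$. The following is a version of the covering argument of Balogh, Koskela and Rogovin \cite[Lemmas 2.2 and 2.3]{BKR}.

\begin{lemm}\label{lemm:covering}
Let $G$ be relatively compact in $\Omega$. For each $x\in G$, let $U_x$ be $H$-round at $x$ with radii $r_x$ and $s_x$, where $\sup r_x<\infty$. Then there are countably many points $z_i\in G$ such that the sets $U_{z_i}$ cover $G$, the balls $B(z_i,r_{z_i}/(4H))$ are disjoint, and the balls $B(f(z_i),s_{z_i}/(4H^2))$ are disjoint.
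\end{lemm}
\begin{proof}
We abbreviate the subscript $z_i$ to $i$. Choose $z_j$ successively in $G\setminus\bigcup_{i<j}U_i$, with $r_j$ more than half the supremum of $r_x$ over that set. For $i<j$ we have $d(z_i,z_j)\geq r_i/H\geq r_j/(2H)$, which gives the first disjointness statement. If the process does not stop, it follows that $r_j\to0$. In either case the $U_j$ cover $G$.

Discard each $U_i$ that is contained in a later $U_j$. There is a last such $j$, and that set is retained, so the remaining sets still cover $G$. Let $i<j$ be retained indices and put $e=d(f(z_i),f(z_j))$. Then $e\geq s_i/H$ because $z_j\notin U_i$, and $e+s_i\geq s_j/H$ because $U_i\not\subset U_j$. Hence $e\geq\max\{s_i,s_j\}/(2H^2)$.
\end{proof}

\begin{prop}\label{prop:qs}
Suppose that there are $H\geq1$ and thin sets $Z\subset M$ and $Z'\subset N$ such that every point $x\in\Omega$ that is not $H$-round satisfies
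\[
Q(x)\geq Q(f(x))\ \Longrightarrow\ x\in Z,\qquad Q(x)\leq Q(f(x))\ \Longrightarrow\ f(x)\in Z'.
\]
Then $f$ is locally $\eta$-quasisymmetric, with $\eta$ depending only on $H$ and the data. In the global case, $f$ is $\eta$-quasisymmetric.
\end{prop}
\begin{proof}
Put $b=c_0^2/2$, and let $P_p(f)$ be the following statement.
\begin{quote}
There is $\eta_p$, depending only on $H$ and the data, such that for each compact $A\subset\Omega$ there is $\delta>0$ for which $f$ is $\eta_p$-quasisymmetric on $B(x,\min\{b\tau_p(x),\delta\})$ for all $x\in A$. In the global case, $\delta=\infty$.
\end{quote}
The statements $P_1(f)$ and $P_1(f^{-1})$ are vacuous, and $P_p(f)$ for large $p$ is the proposition. The hypothesis is symmetric in $f$ and $f^{-1}$. It therefore suffices to show that $P_{p-1}(f)$ implies $P_p(f^{-1})$ for $p\geq2$. Assume $P_{p-1}(f)$, and write $\eta=\eta_{p-1}$.

Let $A$, $x_0$, $x_1$, $x_2$, $r$, $y_0$, $L$ and $l$ be as in Lemma \ref{lemm:continua}. Outside the global case, decrease $\delta(A)$ so that the balls $\cB(x_0,12r)$ lie in a fixed compact subset of $\Omega$, and so that $\delta(A)$ is at most the number $\delta$ given by $P_{p-1}(f)$ for that subset. We claim that
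\begin{equation}\label{equ:claim}
L\leq c_0\tau_p(y_0)\quad\Longrightarrow\quad L\leq Cl.
\end{equation}
We may assume that $c_1L>2l$. Put
\[
D(x)=l+d(f(x),y_0),\qquad v=\log D,\qquad\alpha=\log(2l),\qquad\beta=\log(c_1L).
\]
We will apply Lemma \ref{lemm:loewner}, whose assumption (1) holds by Lemma \ref{lemm:continua}.

Let $G_0=\{x\in\cB(x_0,12r):v(x)<\beta\}$. By Lemma \ref{lemm:tau}(3) with $R=L/c_0$,
\begin{equation}\label{equ:target}
D(x)\leq L\leq\tau_p(f(x))\qquad(x\in G_0).
\end{equation}
Let $G$ consist of those $x\in G_0$ that are $H$-round or satisfy $\tau_{p-1}(x)>0$. If $x\in G_0\setminus G$, then $Q(x)\geq p\geq Q(f(x))$, so $x\in Z$. To each $x\in G$ we now assign a set $U_x$ that is $H_1$-round at $x$, where $H_1=\max\{H,2\eta(1)\}$, and whose radii satisfy
\begin{equation}\label{equ:radii}
r_x\leq r,\qquad s_x\leq\frac{D(x)}2,\qquad V(x,r_x)\leq C\Big(\frac{r_x}{R}\Big)^pV(x,R)\quad(r_x\leq R\leq15r).
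\end{equation}

If $\tau_{p-1}(x)=0$, then $x$ is $H$-round, and any sufficiently small round set will do by Lemma \ref{lemm:tau}(2).

Suppose instead that $\tau=\tau_{p-1}(x)>0$, and put $h=\frac12\min\{b\tau,r\}$. Then $f$ is $\eta$-quasisymmetric on $B(x,2h)$. One of $x_0$ and $x_2$ is at distance at least $h$ from $x$, and its image is within $D(x)$ of $f(x)$. The preimage of a geodesic from $f(x)$ to that image contains a point $x'\in S(x,h)$, and $d(f(x),f(x'))\leq D(x)$. Fix $\theta\in(0,1)$ with $\eta(\theta)\leq1/4$, and set
\[
r_x=\theta h,\qquad U_x=B(x,r_x),\qquad s_x=2\max_{w\in\cB(x,r_x)}d(f(x),f(w)).
\]
Comparison with $x'$ gives $s_x\leq D(x)/2$. By quasisymmetry, the connected set $B(f(x),s_x/(2\eta(1)))$ misses $f(S(x,r_x))$, so it lies in $fU_x$. Thus $U_x$ is $H_1$-round at $x$. To check the volume estimate, let $r_x\leq R\leq15r$. If $R\leq\tau$, then $R\leq Cr_x$ and there is nothing to prove. If $R>\tau$, then $r_x\leq\tau\leq Cr_x$, and we apply Lemma \ref{lemm:tau}(2) to the radii $\tau$ and $R$. This proves \eqref{equ:radii}.

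Choose points $z_i\in G$ by Lemma \ref{lemm:covering}, and write $D_i=D(z_i)$, $s_i=s_{z_i}$ and $\omega_i=\osc_{U_{z_i}}v$. All the assumptions of Lemma \ref{lemm:loewner} now hold. Since $s_i\leq D_i/2$, we have $\omega_i\leq4s_i/D_i$. By \eqref{equ:target} and Lemma \ref{lemm:tau}(1),
\[
\omega_i^p\leq C\,\frac{V(f(z_i),s_i)}{V(f(z_i),D_i)}.
\]
For the indices with $2^kl\leq D_i<2^{k+1}l$, the balls $B(f(z_i),s_i/(4H_1^2))$ are disjoint and lie in $B(y_0,2^{k+2}l)$. By doubling, these indices contribute at most $C$ to $\sum_i\omega_i^p$. Since $l\leq D_i\leq L$, Lemma \ref{lemm:loewner} gives
\[
\Big(\log\frac{c_1L}{2l}\Big)^p\leq C\sum_i\omega_i^p\leq C\Big(1+\log\frac Ll\Big).
\]
As $p\geq2$, this proves \eqref{equ:claim}.

To deduce $P_p(f^{-1})$, let $y$ range over a compact subset of $\Omega'$, and let $B=B(y,R)$ with $0<R\leq\min\{b\tau_p(y),\delta\}$ and $R<\infty$. Outside the global case, choose $\delta\leq br_0$ so small that all the sets $f^{-1}(B)$ lie in one compact set $A$ and have diameter less than $\delta(A)$. By Lemma \ref{lemm:tau}(3) with radius $R/b$, every $y_0\in B$ satisfies $c_0\tau_p(y_0)\geq2R\geq\diam B$. Hence \eqref{equ:claim} shows that $f$ is weakly quasisymmetric on the connected set $f^{-1}(B)$. It is therefore quasisymmetric there, and $f^{-1}$ is quasisymmetric on $B$, with control depending only on $H$ and the data.
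\end{proof}

\begin{cor}
In Theorem \ref{thm:main}, condition (c) implies (a). In the global case it implies that $f$ is quasisymmetric.
\end{cor}
\begin{proof}
Take $H$ larger than the bound in (c), and put $Z=\Sigma_M$ and $Z'=\Sigma_N$. If $x$ is not $H$-round, then it is not in the regular set of $f$, so $\max\{Q(x),Q(f(x))\}>Q$. This is the hypothesis of Proposition \ref{prop:qs}.
\end{proof}

\begin{rem}
Taking $Z=Z'=\emptyset$ shows that (b) implies (a) even without tameness. Tameness is what allows us to discard all information on $\Sigma_M\cup f^{-1}(\Sigma_N)$. This set need not be thin on either side, in contrast with the exceptional sets in Gehring's theorem \cite{Geh}.
\end{rem}

\section{Geometric quasiconformality}\label{sec:gqc}

We now assume that $M$ and $N$ are tame, and prove (a) $\Rightarrow$ (d) $\Rightarrow$ (c). The first step is a scale-invariant Poincar\'e inequality that holds across the singular set.

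\begin{lemm}\label{lemm:poincare}
Let $u$ be continuous on $\Omega'$ and locally Lipschitz on $\Omega'\setminus\Sigma_N$. If $B=B(y,R)$, $3B\subset\Omega'$ and $3R\leq r_0$, then
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\leq C\Big(\int_{2B\setminus\Sigma_N}(\Lip u)^Q\,d\Hm^Q\Big)^{1/Q}.
\]
\end{lemm}
\begin{proof}
Let $g=\Lip u$ off $\Sigma_N$ and $g=0$ on $\Sigma_N$. For $z\in2B$ we have $a_Q(z)R^Q\leq CV(z,R)\leq C\mu(B)$. By H\"older's inequality and \eqref{equ:hausdorff},
\[
\frac R{\mu(B)}\int_{2B}g\,d\mu\leq C\Big(\int_{2B}g^Q\,d\Hm^Q\Big)^{1/Q}.
\]
We may assume that this is finite. Put $I(w)=\mu(B)^{-1}\iint_{B\times B}|w(x)-w(x')|\,d\mu\,d\mu$. It suffices to prove that $I(u)\leq CR\int_{2B}g\,d\mu$.

Let $m(t)=\int_{2B\cap\{u\leq t\}}g\,d\mu$. Take a value $t$ at which $m$ is differentiable and for which Lemma \ref{lemm:thin} applies to $\Sigma_N\cap\overline{2B}\cap u^{-1}(t)$. Given $\epsilon>0$, a finite subcover yields a Lipschitz function $\phi$ with values in $[0,1]$ that equals $1$ near this compact set and satisfies $\int(\phi+\Lip\phi)\,d\mu<\epsilon$. For small $h>0$, we also have $\phi=1$ near $\Sigma_N\cap\overline{2B}\cap\{|u-t|\leq h\}$. Therefore
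\[
\chi=\max\big\{\phi,\ \min\{1,(u-t)/h\}\big\}
\]
is locally Lipschitz on $2B$. By \eqref{equ:poincare},
\[
I(\chi)\leq CR\Big(\epsilon+\frac{m(t+h)-m(t)}h\Big).
\]
Letting $h\to0$ and then $\epsilon\to0$, we obtain $I(\one_{\{u>t\}})\leq CR\,m'(t)$. This holds for almost every $t$, and integration completes the proof.
\end{proof}

We transfer test functions by discrete convolution, a standard device in the Ahlfors regular theory; see \cite{HKST}.

\begin{prop}\label{prop:capacity}
Condition (a) implies (d), even for arbitrary disjoint compact sets $E,F\subset\Omega$.
\end{prop}
\begin{proof}
Since $f^{-1}$ also satisfies (a), it suffices to bound $\capa(E,F;\Omega)$ by a multiple of $\capa(fE,fF;\Omega')$. Let $u$ be a test function for $fE$ and $fF$. Put $v=u\circ f$ and
\[
\nu(A)=\int_{A\setminus\Sigma_N}(\Lip u)^Q\,d\Hm^Q,
\]
and assume that $\nu(\Omega')<\infty$.

Let $W=\Omega\setminus\Sigma_M$ and $0<\epsilon<1/4$, and let $\Lambda\geq20$ be a constant to be chosen in terms of $\eta$. Choose a $(4\Lambda)^{-1}$-Lipschitz function $h:W\to(0,\epsilon)$ so small that, for each $x\in W$, the ball $B^*=B(x,2\Lambda h(x))$ has the following properties:
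\begin{itemize}
\item $B^*\subset W$, its radius is less than $r_0/100$, and $\Hm^Q(B(x,h(x)))\leq Ch(x)^Q$;
\item $f$ is $\eta$-quasisymmetric on $B^*$, and $\osc_{B^*}v\leq\epsilon\min\{1,\dist(x,\Sigma_M)\}$;
\item $100\diam fB^*<\min\{r_0,\dist(f(x),N\setminus\Omega')\}$.
\end{itemize}
Such a function exists because these conditions hold for all small radii, locally uniformly in $W$.

Choose balls $B_i=B(x_i,h_i)$, with $h_i=h(x_i)$, that cover $W$ and for which the balls $\frac15B_i$ are disjoint. On $\Lambda B_i$ we have $\frac34h_i\leq h\leq\frac54h_i$, so the balls $\Lambda B_i$ have bounded overlap. Let $(\phi_i)$ be a partition of unity on $W$ such that $\phi_i$ is $(C/h_i)$-Lipschitz and vanishes off $2B_i$. Put
\[
s_i=\sup_{x\in2B_i}d(f(x),f(x_i)),\qquad B_i'=B(f(x_i),s_i),\qquad w=\sum_iu_{B_i'}\,\phi_i.
\]

If $2B_j$ meets $B_i$, then $h_j\approx h_i$ and $2B_j\subset9B_i$. By quasisymmetry, $s_j\approx s_i$ and $B_j'\subset C_1B_i'$, where $C_1\geq 1$ depends only on $\eta$. Fix $\Lambda$ with $\eta(2/\Lambda)\leq1/(3C_1)$. Then $3C_1B_i'$ misses $f(S(x_i,\Lambda h_i))$, so it lies in $f(\Lambda B_i)$. Lemma \ref{lemm:poincare}, applied to $C_1B_i'$, gives
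\[
|u_{B_i'}-u_{B_j'}|^Q\leq C\nu(f(\Lambda B_i)).
\]
It follows that
\begin{equation}\label{equ:local_energy}
\int_{B_i}(\Lip w)^Q\,d\Hm^Q\leq C\nu(f(\Lambda B_i)),
\end{equation}
and hence that $\int_W(\Lip w)^Q\,d\Hm^Q\leq C\nu(\Omega')$.

Moreover, $|w-v|\leq2\epsilon\min\{1,\dist(\cdot,\Sigma_M)\}$ on $W$. Thus $w$ extends continuously to $\Omega$ by setting $w=v$ on $\Sigma_M$, and $(w-2\epsilon)/(1-4\epsilon)$ is a test function for $E$ and $F$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{prop}
Condition (d) implies (c).
\end{prop}
\begin{proof}
Let $x_0$ be in the regular set of $f$, and use the notation of Lemma \ref{lemm:continua} with $r$ small. It suffices to show that $L\leq Cl$, so we may assume that $c_1L>2l$. Then $E$ and $F$ are disjoint. For a test function $u$, the function $\Lip u$ is admissible for $\Gamma(E,F;B(x_0,Cr))$. Hence $\capa(E,F;\Omega)\geq c$ by \eqref{equ:loewner}. On the other hand, $\Hm^Q$ is Ahlfors regular near $y_0$, so the test function
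\[
\min\Big\{1,\ \frac{\log^+(d(y_0,\cdot)/l)}{\log(c_1L/l)}\Big\}
\]
gives $\capa(fE,fF;\Omega')\leq C(\log(c_1L/l))^{1-Q}$. Now (d) bounds $L/l$ in terms of $K$ and the data.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. In each implication, the constant or control function obtained depends only on the one assumed and on the data. The size of the neighborhoods in (a) may depend on $f$.

\section{Uniformization of surfaces}\label{sec:surfaces}

In this section $M$ is a smooth sub-Riemannian surface, and constants may depend on the chart. We begin by extending Meyerson's map \cite{Mey} to this setting.

\begin{lemm}\label{lemm:chart}
The surface $M$ is tame, with $Q=2$. Each point has a coordinate square $U$ and a Euclidean Lipschitz function $\lambda\geq0$ on $U$ such that $\Sigma\cap U=\{\lambda=0\}$, $d\Hm^2\approx\lambda^{-1}dx\,dy$ on $U\setminus\Sigma$, and
\[
\Phi(x,y)=\Big(\int_0^x\lambda(t,y)\,dt,\ y\Big)
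\]
is a locally quasisymmetric homeomorphism of $(U,d)$ onto a domain in $\R^2$. With respect to $d$,
\begin{equation}\label{equ:Phi}
\Lip\Phi\leq C\lambda\ \text{ on }U,\qquad(\Lip\Phi^{-1})\circ\Phi\leq C/\lambda\ \text{ on }U\setminus\Sigma.
\end{equation}
\end{lemm}
\begin{proof}
Some $X_j$ is nonzero at the given point. After relabeling, we may choose coordinates centered there in which $X_1=\partial_x$. Write $X_j=b_j\partial_x+g_j\partial_y$ and put $\lambda=(\sum_jg_j^2)^{1/2}$. On a small square $U$,
\[
\sum_j(b_j\xi_1+g_j\xi_2)^2\approx\xi_1^2+\lambda^2\xi_2^2,
\]
so the length element is comparable to $(dx^2+\lambda^{-2}dy^2)^{1/2}$.

The vector fields whose $\partial_y$-component, restricted to the line $y=0$, vanishes to infinite order at the origin form a Lie algebra. Hence $\partial_x^kg_j(0)\neq0$ for some $j$ and $k$, and we shrink $U$ so that this derivative has no zeros. Then $\lambda$ has at most $k$ zeros on each horizontal line. Its zero set lies in the union of the smooth curves $\{\partial_x^ig_j=0\neq\partial_x^{i+1}g_j\}$, $0\leq i<k$. This proves the statements about $Q$, $\Sigma$ and $\Hm^2$, and shows that $\Phi$ is injective. By invariance of domain, $\Phi$ is a homeomorphism onto a domain.

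The increment of the first component of $\Phi$ at a point $z$ is
\[
(\lambda(z)+o(1))\Delta x+O(|\Delta y|),
\]
and that of the second is $\Delta y$. This gives \eqref{equ:Phi} off $\Sigma$. If $z\in\Sigma$, then $\lambda\leq Cr$, $|\Delta x|\leq Cr$ and $|\Delta y|\leq Cr^2$ on $B(z,r)$, so $\Lip\Phi(z)=0$. By \eqref{equ:Phi}, the map $\Phi$ is metrically quasiconformal off $\Sigma$. It is locally quasisymmetric by Theorem \ref{thm:main}.
\end{proof}

The map $\Phi$ is Lipschitz in the Euclidean sense, with Jacobian $\lambda$ almost everywhere. In particular $\Phi(\Sigma\cap U)$ has $\sigma$-finite length. This set therefore has countable intersection with almost every horizontal line, almost every vertical line, and almost every circle about any given point.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
The metric is Riemannian off $\Sigma$. By \eqref{equ:Phi}, the map $\Phi$ carries its conformal class to a bounded measurable conformal structure on $\Phi(U)$. The measurable Riemann mapping theorem gives a quasiconformal map $\psi$ such that $\psi\circ\Phi$ is conformal off $\Sigma$. The transition maps between these charts are locally quasisymmetric and have dilatation one off a null set, so they are conformal or anticonformal. Let $S$ be $M$ with this atlas and a compatible Riemannian metric, and let $\varphi:M\to S$ be the identity. Then $\varphi$ is locally quasisymmetric and conformal off $\Sigma$, and $\varphi(\Sigma)$ has zero area.

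Let $\mathcal{W}$ be the class of functions on $\Omega$ that belong to $W^{1,2}_{\loc}$ on $S$. By quasiconformal invariance, membership can be tested in the charts $\Phi$. Let $\mathcal{E}$ be the infimum of the Dirichlet integral on $S$ over all continuous $u\in\mathcal{W}$ with $u\leq0$ on $E$ and $u\geq1$ on $F$. By mollification, smooth functions on $S$ give the same infimum. It is classical that $\mathcal{E}=\Mod\Gamma(\varphi E,\varphi F;\varphi\Omega)$; this is also the case $\Sigma=\emptyset$ of what follows. Write $\Gamma=\Gamma(E,F;\Omega)$.

We first show that $\capa(E,F;\Omega)=\mathcal{E}$. A smooth competitor for $\mathcal{E}$ is a test function with the same energy. Conversely, let $u$ be a test function of finite energy. Then $u\circ\Phi^{-1}$ is continuous, and off $\Phi(\Sigma\cap U)$ it is locally Lipschitz with square integrable gradient. Almost every line parallel to an axis meets $\Phi(\Sigma\cap U)$ in a countable set, so $u\circ\Phi^{-1}$ is absolutely continuous on lines. Thus $u\in\mathcal{W}$, again with the same energy.

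Next we show that $\Mod\Gamma\leq\mathcal{E}$. Let $u$ be a smooth competitor for $\mathcal{E}$. The continuous Sobolev function $u\circ\Phi^{-1}$ has an upper gradient $g\in L^2_{\loc}$. By \eqref{equ:Phi}, the function equal to $C\lambda\cdot(g\circ\Phi)$ off $\Sigma$ and to $0$ on $\Sigma$ is an upper gradient of $u$ on $(U\cap\Omega,d)$. By a change of variables, it is locally in $L^2(\Hm^2)$. Hence, outside a family of modulus zero, $u$ is absolutely continuous on each rectifiable curve $\gamma$ parametrized by arc length, with derivative zero almost everywhere on $\gamma^{-1}(\Sigma)$. So $\one_{\Omega\setminus\Sigma}\Lip u$ is admissible for almost every curve in $\Gamma$, as required.

Finally we show that $\mathcal{E}\leq\Mod\Gamma$. If $E$ or $F$ is a point, then $\mathcal{E}=0$, so assume that neither is. Let $\rho\in L^2(\Hm^2)$ be admissible for $\Gamma$, and put
\[
u(z)=\min\Big\{1,\ \inf_\gamma\int_\gamma\rho\,ds\Big\},
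\]
where $\gamma$ ranges over the rectifiable curves in $\Omega$ from $E$ to $z$. Then $u=0$ on $E$, $u=1$ on $F$, and $\rho$ is an upper gradient of $u$. In a chart $U\subset\Omega$, put $\widetilde u=u\circ\Phi^{-1}$. Put $\widetilde\rho=(\rho/\lambda)\circ\Phi^{-1}$ off $\Phi(\Sigma\cap U)$, and $\widetilde\rho=0$ on that set. Changing variables shows that $\widetilde\rho\in L^2$ and $\lambda^{-1}\circ\Phi^{-1}\in L^1$.

Let $\sigma$ be a segment or circular arc that meets $\Phi(\Sigma\cap U)$ in a countable set and on which $\lambda^{-1}\circ\Phi^{-1}$ is integrable. By \eqref{equ:Phi}, the curve $\Phi^{-1}\circ\sigma$ is absolutely continuous with respect to $d$, and
\begin{equation}\label{equ:arcs}
\osc_\sigma\widetilde u\leq C\int_\sigma\widetilde\rho\,ds.
\end{equation}
This applies on almost every line parallel to an axis. Hence $\widetilde u$ is measurable and $u\in\mathcal{W}$. Since $|\nabla u|\leq\rho$ almost everywhere off $\Sigma$, the Dirichlet integral of $u$ is at most $\int\rho^2\,d\Hm^2$.

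The function $u$ may be discontinuous. To repair this we use small circles, an idea from \cite[Section 3]{GJR}. Let $\widetilde u_h(a)$ be the mean of $\widetilde u$ over the Euclidean disc $D(a,h)$. If $a\in\Phi(E\cap U)$ and $h$ is small, then every circle about $a$ of radius less than $h$ meets $\Phi(E\cap U)$. Almost every such circle satisfies \eqref{equ:arcs}. Therefore
\[
\widetilde u_h(a)\leq\frac Ch\int_{D(a,h)}\widetilde\rho\leq C\|\widetilde\rho\|_{L^2(D(a,h))}.
\]
Thus $\widetilde u_h\circ\Phi\to0$ locally uniformly on $E\cap U$, and similarly $\widetilde u_h\circ\Phi\to1$ locally uniformly on $F\cap U$. These functions are continuous and converge to $u$ in $W^{1,2}_{\loc}$ on $S$. Patch them together with a locally finite partition of unity on $\Omega$ that is smooth on $S$, choosing $h$ separately for each term. For any $\epsilon>0$, this gives a continuous $w\in\mathcal{W}$ with $w\leq\epsilon$ on $E$, $w\geq1-\epsilon$ on $F$, and $\|\nabla(w-u)\|_{L^2}<\epsilon$. Using $(w-\epsilon)/(1-2\epsilon)$ and letting $\epsilon\to0$, we conclude that $\mathcal{E}\leq\int\rho^2\,d\Hm^2$.
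\end{proof}

\begin{rem}
On surfaces the singular set causes no loss in the constant. Suppose that $H_f\leq K$ on the regular set of $f$. By Theorem \ref{thm:main}, the map $\varphi_N\circ f\circ\varphi_M^{-1}$ is locally quasisymmetric. Its dilatation is at most $K$ almost everywhere, so it is $K$-quasiconformal in the classical sense. In compatibly oriented charts it therefore solves a Beltrami equation with coefficient bounded by $(K-1)/(K+1)$. By Theorem \ref{thm:surfaces}, the map $f$ changes each $\Mod\Gamma(E,F;\Omega)$ by a factor of at most $K$.
\end{rem}

\section{Two examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:main} does not extend to all smooth structures. It adapts the familiar Cantor function construction of nonremovable sets. By Lemma \ref{lemm:chart}, there is no such example in dimension two.

\begin{thm}\label{thm:counterexample}
Let $n\geq3$, and let $\mathcal{C}\subset\R$ be a Cantor set of measure zero, for instance one of Hausdorff dimension zero. There are a smooth sub-Riemannian structure on $\R^n$ with $\Sigma=\mathcal{C}\times\R^{n-1}$ and a self-homeomorphism $f$ that is a local isometry on its regular set but has $H_f=\infty$ at some point.
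\end{thm}
\begin{proof}
We give the construction for $n=3$; in general, take the product with $\R^{n-3}$. Let $g$ be a smooth function with zero set $\mathcal{C}$, and put
\[
X_1=\partial_x,\qquad X_2=\partial_y+x\partial_z,\qquad X_3=g(x)\partial_z.
\]
The homogeneous dimension is $3$ where $x\notin\mathcal{C}$ and $4$ where $x\in\mathcal{C}$. Let $h$ be the distribution function of a nonatomic probability measure on $\mathcal{C}$, and define
\[
f(x,y,z)=(x,y+h(x),z).
\]
This homeomorphism preserves $\Sigma$. Near each point outside $\Sigma$ it is a translation in $y$, and hence an isometry.

Since the measure is singular, there is $x_0$ with
\[
\limsup_{t\to0}\frac{|h(x_0+t)-h(x_0)|}{|t|}=\infty.
\]
Put $a=(x_0,0,0)$. The projection to the Euclidean $(x,y)$-plane is $1$-Lipschitz, so the points $(x_0+t,0,0)$ and $(x_0,t,x_0t)$ are both at distance $|t|$ from $a$. The image of the first is at distance at least $|h(x_0+t)-h(x_0)|$ from $f(a)$, while the image of the second is at distance $|t|$. Thus $H_f(a)=\infty$.
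\end{proof}

The second example shows that Theorem \ref{thm:surfaces} has no analogue in dimension three. It also shows that the upper bound for the capacity of annuli, on which the classical theory relies, can fail completely under the hypotheses of Theorem \ref{thm:main}.

\begin{prop}\label{prop:product}
Let $M$ be $\R^3$ with the vector fields $\partial_x$, $\partial_y$ and $x\partial_z$. If disjoint compact sets $E,F\subset\Omega$ both meet a segment $\{0\}\times I\times\{z_0\}\subset\Omega$, then $\capa(E,F;\Omega)=\infty$. Consequently, no neighborhood of a singular point admits an embedding into Euclidean $\R^3$ that is metrically quasiconformal off $\Sigma$.
\end{prop}
\begin{proof}
Here $Q=3$, $\Sigma=\{x=0\}$, and $d\Hm^3=|x|^{-1}dx\,dy\,dz$ off $\Sigma$. Suppose that $u$ is a test function of finite energy, and let $J$ be a short interval around $z_0$. Since $1/x$ is not integrable at $0$, there are $x_k\to0$ such that
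\[
\iint_{I\times J}|\partial_yu(x_k,y,z)|^3\,dy\,dz\to0.
\]
For $y,y'\in I$ it follows that $\int_J|u(x_k,y,z)-u(x_k,y',z)|\,dz\to0$. By continuity, $u$ is constant on the segment, a contradiction. In a Euclidean domain, disjoint compact sets have finite capacity. The last assertion therefore follows from the implication (c) $\Rightarrow$ (d) of Theorem \ref{thm:main}.
\end{proof}

\end{document}
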